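\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathsf{K}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}
\begin{frontmatter}
\title{Obligations and permissions: the extent of modal correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{OPA}, finitely many conditions on subordination, precontact and dual precontact algebras are characterized by modal inequalities, and \cite{CIC} gives syntactic criteria sufficient for such characterizations. We give necessary and sufficient criteria. Over any variety of normal lattice expansions, a universal condition is modally definable iff it is preserved under finite products and strong images. Over Boolean algebras, modal definability is decidable for universal sentences and undecidable for $\forall\exists$ sentences. In the Boolean case we also determine the first-order conditions definable by analytic inequalities, and we prove that satisfaction of an inequality is a first-order property of the assignment iff the inequality is equivalent to an analytic one. We show that the corresponding statement about validity is false.
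\end{abstract}

\begin{keyword}
input/output logic\sep subordination algebras\sep slanted algebras\sep modal definability\sep preservation theorems
\MSC 03B45\sep 03G25\sep 03C40
\end{keyword}
\end{frontmatter}

\section{Introduction}
This paper concerns the correspondence between first-order conditions on normative systems and modal axioms, which De Domenico, Farjami, Manoorkar, Palmigiano, Panettiere and Wang developed in \cite{Wollic,OPA,CIC}. We ask how far that correspondence extends.

In {\em input/output logic} \cite{MT}, a normative system is a binary relation between propositions, and a style of normative reasoning is specified by closure rules on this relation. An example is cumulative transitivity (CT): if $a\prec b$ and $a\wedge b\prec c$, then $a\prec c$.

{\em Subordination algebras} \cite{BBSV,Celani} are algebraic models of such systems, and precontact and dual precontact algebras play the same role for permissions. Each of these relations induces {\em slanted} modal operators \cite{DP}, whose values lie in the canonical extension of the algebra. The main result of \cite[Section 5]{OPA} matches a list of conditions with inequalities in these operators; for instance, (CT) is matched with $\Diamond a\leq\Diamond(a\wedge\Diamond a)$. The strongest extension known to us is \cite{CIC}, which translates all {\em clopen-analytic} inequalities into first-order conditions, and all {\em Kracht formulas} into inequalities. These criteria are sufficient ones, and say nothing about conditions or axioms of other shapes. De Rudder, Hansoul and Stetenfeld \cite{DHS} prove Sahlqvist-type results over Boolean algebras, and a Birkhoff theorem for axiom {\em schemes}. Schemes differ from axioms here, since validity is not closed under substitution. Correspondence with conditions on the dual spaces is studied in \cite{BK,Zhao}.

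We first determine all the modally definable sets of closure rules, in the generality of \cite{CIC}, and give their axioms explicitly (Theorem \ref{thm:rules}). Over a Boolean base, an algorithm decides whether a universal sentence is modally definable and, if so, finds an axiom (Theorem \ref{thm:decide}). No such algorithm exists for $\forall\exists$ sentences (Proposition \ref{prop:undec}). Still over a Boolean base, we characterize the first-order conditions definable by analytic inequalities (Theorem \ref{thm:GT}). We then settle whether the analytic inequalities are, up to equivalence, the only ones with a first-order counterpart. They are if the correspondence is required to hold assignment by assignment (Theorem \ref{thm:analytic}). They are not if it is only required to hold for validity (Corollary \ref{cor:counter}).

\paragraph{Structure of the paper} Section \ref{sec:prelim} fixes the setting. Section \ref{sec:rules} treats closure rules, and Section \ref{sec:elem} arbitrary first-order conditions. Section \ref{sec:fo} goes in the opposite direction, from inequalities to first-order formulas. In Section \ref{sec:app}, we apply these results to validity, and in particular classify the tabular axioms with a first-order correspondent. Section \ref{sec:concl} states what remains open.

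\section{Preliminaries}\label{sec:prelim}
We recall the general algebraic setting (Section \ref{ssec:rel}), and then the duality and the analytic formulas of the Boolean case (Section \ref{ssec:bool}). For basic modal logic and model theory, see \cite{BRV,CK}.

\subsection{Relational algebras and slanted operators}\label{ssec:rel}
An operation on a bounded lattice is of {\em type} $\mathcal F$ if, in each coordinate, it either preserves finite joins or turns finite meets into joins. Type $\mathcal G$ is defined order-dually. We fix a variety $\mathsf V$ of {\em normal lattice expansions}, i.e.~of bounded lattices with finitely many further operations of these types. The operations of $\mathsf V$, including $\wedge,\vee,\bot,\top$, are the {\em base operations}, and they generate the {\em base terms}.

A {\em relational algebra} (an spd-algebra in \cite{CIC}) is an algebra $A\in\mathsf V$ with a fixed finite list of binary relations. Each is a subordination $\prec$, the complement $\overline{\mathcal C}$ of a precontact relation, or the complement $\overline{\mathcal D}$ of a dual precontact relation. Let $\mathcal S$ consist of these relations and their converses, and write $S[a]=\{b\mid aSb\}$. The defining axioms say that every $S[a]$ is a filter when $S$ is ${\prec}$, $\overline{\mathcal D}$ or $\overline{\mathcal D}^{-1}$ (the {\em upward} relations), and an ideal when $S$ is ${\prec}^{-1}$, $\overline{\mathcal C}$ or $\overline{\mathcal C}^{-1}$ (the {\em downward} relations). The {\em atoms} of the first-order language are $s\leq t$ and $sSt$, for base terms $s,t$. A {\em rule} is a universally quantified implication from a finite conjunction of atoms to an atom.

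In the canonical extension $A^\delta$, meets of subsets of $A$ are {\em closed} and joins of subsets of $A$ are {\em open}. Each element is a join of closed elements and a meet of open ones ({\em denseness}). If $\bigwedge F\leq\bigvee I$ with $F,I\subseteq A$, then the same holds for some finite subsets of $F$ and $I$ ({\em compactness}). Put $m_Sa=\bigwedge S[a]$ for upward $S$, and $m_Sa=\bigvee S[a]$ for downward $S$. These are the operators $\Diamond,\lhd,\blacktriangleleft$ (of type $\mathcal F$) and $\blacksquare,\rhd,\blacktriangleright$ (of type $\mathcal G$) of \cite{OPA}. By compactness,
\begin{equation}\label{eq:atom}
aSb\iff m_Sa\leq b\quad(S\text{ upward}),\qquad aSb\iff b\leq m_Sa\quad(S\text{ downward}).
\end{equation}
Operations of type $\mathcal F$ are extended to $A^\delta$ by their $\sigma$-extensions, and those of type $\mathcal G$ by their $\pi$-extensions. When we write $g(\bar x;\bar y)$, the monotone coordinates are $\bar x$ and the antitone ones are $\bar y$. We use the following facts and their order-duals.
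\begin{enumerate}[label=(F\arabic*)]
\item On $A^\delta$, an operation of type $\mathcal F$ preserves all joins in each monotone coordinate, and turns all meets into joins in each antitone one \cite[Lemma 3.5]{DP}.
\item Let $g$ be a base operation, or $m_S$ with $S$ upward. For closed $\bar k$ and open $\bar o$,
\[g(\bar k;\bar o)=\bigwedge\{g(\bar a;\bar b)\mid \bar a,\bar b\text{ in }A,\ \bar k\leq\bar a,\ \bar b\leq\bar o\}.\]
So this element is closed, and if it is below $c\in A$, then so is one of the $g(\bar a;\bar b)$.
\end{enumerate}
For type $\mathcal F$, the identity in (F2) is the definition of the $\sigma$-extension. For type $\mathcal G$ it follows from the dual of (F1), and for $\vee$ it is shown in the proof of \cite[Proposition 2.6]{OPA}.

{\em Formulas} are built from variables by the base operations and the $m_S$. An inequality between formulas is {\em valid} in $A$ if it holds in $A^\delta$ under all assignments into $A$. A class is {\em modally definable} if it consists of the algebras validating some set of inequalities. A {\em first-order correspondent} of an inequality is a sentence true in exactly the algebras that validate it. An {\em elementary} class is one axiomatized by a set of sentences. Finite products include the empty product.

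\subsection{The Boolean case}\label{ssec:bool}
Over Boolean algebras, $\overline{\mathcal C}$ and $\overline{\mathcal D}$ are interdefinable with subordinations by means of negation, so we take the relations to be subordinations $\prec_1,\dots,\prec_\ell$. A {\em frame} is a set with binary relations $R_1,\dots,R_\ell$, and $\mathcal R$ consists of these and their converses. A {\em homomorphism} of frames preserves the relations. It is a {\em bounded morphism} if it also satisfies the back condition for every $R\in\mathcal R$. Components and distances refer to the graph $\bigcup\mathcal R$, and a union of components is {\em invariant}.

A {\em space} is a Stone space with closed relations $R_i$. Its clopen sets form a relational algebra, in which $a\prec_ib$ iff $R_i[a]\subseteq b$. This gives a duality between homomorphisms of relational algebras and continuous homomorphisms of spaces \cite{Celani,BBSV,DHS}. Finite products are dual to disjoint unions, and substructures to continuous homomorphisms that are onto on points and on edges.

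Under this duality $A^\delta$ is the powerset of the space, $\Diamond_i=\dia{R_i^{-1}}$ and $\blacksquare_i=[R_i]$. We identify $\varphi\leq\psi$ with the formula $\neg\varphi\vee\psi$, so validity means truth at all points under all clopen valuations. For a frame $W$, the algebra $\mathcal P(W)$, with $\prec_i$ defined as above, validates the same formulas as $W$ does in Kripke semantics. On a space, $\dia R$ preserves closed sets and their down-directed intersections (Esakia's lemma). We write $\boxdot\varphi=\varphi\wedge\bigwedge_{R\in\mathcal R}[R]\varphi$.

\begin{definition}
{\em Closed} formulas are built from literals, $\bot$ and $\top$ by $\wedge$, $\vee$ and the $\dia R$, for $R\in\mathcal R$. {\em Open} formulas are built likewise with the $[R]$. {\em Analytic} formulas are built from closed formulas by $\wedge$, $\vee$ and the $[R]$. Formulas are classified by their negation normal forms.
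\end{definition}
Closed and open formulas denote closed and open sets. Analyticity says that every branch is good in the sense of \cite{DP,CIC}, with Boolean connectives allowed anywhere. It therefore covers the clopen-analytic inequalities of this signature. The next lemma is essentially the Boolean case of the correspondence theorem of \cite{CIC}.

\begin{lemma}\label{lem:transl}
For open $\omega$, the condition $c\leq\omega(\bar a)$ on $c,\bar a$ is expressed by an existential formula. For analytic $\varphi$, the condition $\varphi(\bar a)=\top$ is expressed by a $\forall\exists$ formula.
\end{lemma}
\begin{proof}
The conditions $c\leq[R_i]d$ and $c\leq[R_i^{-1}]d$ are the atoms $c\prec_id$ and $\neg d\prec_i\neg c$. By compactness, $c\leq[R]\omega$ iff $c\leq[R]d$ for some clopen $d\leq\omega$, and $c\leq\omega_1\vee\omega_2$ iff $c\leq d_1\vee d_2$ for some clopen $d_j\leq\omega_j$. The first claim follows by induction.

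An analytic formula has the form $\omega(\bar\kappa)$, with $\bar\kappa$ closed and $\omega$ open and negation-free. Such an $\omega$ commutes with down-directed intersections. Hence $\omega(\bar\kappa)=\top$ iff $\top\leq\omega(\bar d)$ for all clopen $\bar d$ such that $\neg d_j\leq\neg\kappa_j$ for each $j$.
\end{proof}

\section{Modal characterization of closure rules}\label{sec:rules}
In this section we identify the modally definable universal classes, and then show how to recognize them over a Boolean base.

\subsection{Arbitrary base}
A surjective $\mathsf V$-homomorphism $h:B\to A$ is {\em strong} if $h[S[b]]=S[h(b)]$ for all $S\in\mathcal S$ and $b\in B$. We then call $A$ a {\em strong image} of $B$. In the Boolean case, this notion and the next lemma go back to \cite{Celani,DHS}.

\begin{lemma}\label{lem:pres}
A strong $h:B\to A$ extends to a map $B^\delta\to A^\delta$ commuting with all the operations. Validity is preserved under strong images and finite products.
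\end{lemma}
\begin{proof}
The map $h$ extends to a complete lattice homomorphism $h^\delta$ \cite{GH}. Strongness gives $h^\delta(m_Sb)=m_Sh(b)$, so $h^\delta$ commutes with every operation on arguments from $B$. By surjectivity and compactness, the elements of $A$ above $h^\delta(k)$, for closed $k$, are exactly the images of the elements of $B$ above $k$, and dually for open elements. By (F2), $h^\delta$ thus commutes with each $g$ of type $\mathcal F$ on arguments $(\bar k;\bar o)$. By (F1) and denseness, it does so on all arguments. Type $\mathcal G$ is dual.

Assignments into $A$ lift to $B$, so strong images preserve validity. For products, the projections are strong and $(A_1\times A_2)^\delta=A_1^\delta\times A_2^\delta$, so formulas are evaluated coordinatewise.
\end{proof}

\begin{definition}
A rule $\rho$ is {\em stratified} if it has the form
\[t_1S_1y_1\ \&\ \cdots\ \&\ t_nS_ny_n\ \Rightarrow\ \alpha,\]
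where the $y_j$ are distinct variables and $y_j$ does not occur in $t_1,\dots,t_j$.
\end{definition}
The premises act as restricted quantifiers in Kracht's sense (cf.~\cite{BRV,CIC}), but no condition is placed on polarities. Acyclic quasi-equations play a similar role in \cite{CGT}.

Given $\rho$, define $\varphi\dn$ and $\varphi\up$ recursively. For a variable $x$ other than the $y_j$, let $x\dn=x\up=x$. For every operation $g$, let $g(\bar s;\bar t)\dn=g(\bar s\dn;\bar t\up)$ and $g(\bar s;\bar t)\up=g(\bar s\up;\bar t\dn)$. Finally, let
\[\begin{array}{lll}
y_j\dn=y_j,& y_j\up=y_j\vee(m_{S_j}t_j)\up&\text{if $S_j$ is upward},\\[1mm]
y_j\dn=y_j\wedge(m_{S_j}t_j)\dn,& y_j\up=y_j&\text{if $S_j$ is downward}.
\end{array}\]
Write $\alpha$ as an inequality $\lambda\leq\mu$ using \eqref{eq:atom}, and let $\widehat\rho$ be the inequality $\lambda\dn\leq\mu\up$.

\begin{lemma}\label{lem:strat}
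A relational algebra $A$ satisfies a stratified rule $\rho$ iff it validates $\widehat\rho$.
\end{lemma}
\begin{proof}
Under an assignment satisfying the premises, $y_j\dn$, $y_j$ and $y_j\up$ have the same value, by induction on $j$. Then $\widehat\rho$ says that $\alpha$ holds. So $\widehat\rho$ implies $\rho$.

Conversely, assume $\rho$ and fix an assignment $v$ into $A$. By (F2) and induction, $v(t\dn)$ is open and $v(t\up)$ is closed for every base term $t$. Choose, for each variable $x$ of $\rho$, elements $l_x\leq v(x\dn)$ and $u_x\geq v(x\up)$ of $A$. The assignments $w$ into $A$ with $l_x\leq w(x)\leq u_x$ for all $x$ form a {\em box}. Every box contains $v$, and boxes are closed under finite intersections. By (F2) and induction on the base term $t$, for $c\in A$ we have:
\begin{enumerate}[label=(\alph*)]
\item if $v(t\up)\leq c$, then $w(t)\leq c$ for all $w$ in some box;
\item if $c\leq v(t\dn)$, then $c\leq w(t)$ for all $w$ in some box.
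\end{enumerate}
By (F2) again, (a) also holds for $m_St$ with $S$ upward, and (b) for $m_St$ with $S$ downward.

We claim that every box contains an assignment satisfying the first $j$ premises. This is clear for $j=0$. For the inductive step, let $S_j$ be upward, the other case being dual. Take a box, and let $u$ be its upper bound for $y_j$. Then $v((m_{S_j}t_j)\up)\leq u$. By (a) and the induction hypothesis, the box contains some $w$ which satisfies the first $j-1$ premises and $m_{S_j}w(t_j)\leq u$. Reset $w(y_j)$ to $u$. The result is still in the box. By stratification, the earlier premises and the value of $t_j$ are unaffected, so the first $j$ premises hold.

Hence every box contains an assignment satisfying $\alpha$. Suppose that $\alpha$ is $s\leq t$. For $c\leq v(s\dn)$ and $d\geq v(t\up)$ in $A$, (a) and (b) yield $w$ with $c\leq w(s)\leq w(t)\leq d$. Thus $v(s\dn)\leq v(t\up)$.

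Suppose next that $\alpha$ is $m_Ss\leq t$, with $S$ upward. By (F1), $v((m_Ss)\dn)$ is the join of the elements $m_Sc$, where $c\in A$ ranges below $v(s\dn)$ if $m_S$ is monotone, and above $v(s\up)$ if it is antitone. For each such $c$ and each $d\geq v(t\up)$ in $A$, we get $w$ with $m_Sc\leq m_Sw(s)\leq w(t)\leq d$. So $\widehat\rho$ holds under $v$. The downward case is dual.
\end{proof}

\begin{theorem}\label{thm:rules}
For any $\mathsf V$, and any class $\K$ of relational algebras axiomatized by universal sentences, the following are equivalent:
\begin{enumerate}
\item $\K$ is modally definable;
\item $\K$ is closed under finite products and strong images;
\item $\K$ is axiomatized by stratified rules $\rho$.
\end{enumerate}
In this case the inequalities $\widehat\rho$ define $\K$, and finitely many suffice if $\K$ is given by one sentence.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:pres} and \ref{lem:strat} and the compactness theorem, only $2\Rightarrow3$ remains. Let $A$ satisfy all the stratified rules true in $\K$. We construct sets of variables $V_0\subseteq V_1\subseteq\cdots$, an assignment $h$ into $A$, and a set $\Gamma$ of atoms. Let $h$ map $V_0$ onto $A$. For each base term $t$ over $V_n$, each $S\in\mathcal S$ and each $a\in S[h(t)]$, put a new variable $y$ into $V_{n+1}$, set $h(y)=a$, and put $tSy$ into $\Gamma$. Then $h$ satisfies $\Gamma$.

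A universal class closed under finite products is axiomatized by rules (McKinsey's lemma). So some $B\in\K$ is presented by the generators $\bigcup_nV_n$ and the relations $\Gamma$. An atom true of the generators of $B$ follows in $\K$ from finitely many members of $\Gamma$. Listed by stage, these are the premises of a stratified rule true in $\K$, so the atom holds in $A$ under $h$. Therefore $h$ induces a surjective homomorphism $B\to A$ preserving all the relations. It is strong by the construction of $\Gamma$. Hence $A\in\K$.
\end{proof}

\begin{example}
The rule (CT) is stratified, and gives $\Diamond a\leq c\vee\Diamond(a\wedge(b\vee\Diamond a))$. The strongest instance, $b=c=\bot$, is the axiom of \cite{OPA}. The rule (CS2) derives $a\,\overline{\mathcal C}\,y$ from $a\,\overline{\mathcal C}\,(x\wedge y)$ and $a\prec x$. It becomes stratified on replacing $a$ by $a_1$ and $a_2$ in the two premises, and by $a_1\wedge a_2$ in the conclusion. This gives ${\blacktriangleright}(x\wedge y)\wedge\blacksquare x\leq{\blacktriangleright}y$ over any lattice.
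\end{example}

\subsection{Deciding definability over a Boolean base}
Over a Boolean base, the atoms $s\leq t$ and $s\prec_it$ say that $\neg s\vee t$ and $\neg s\vee[R_i]t$ equal $\top$. So a rule takes the form $\gamma=\top\Rightarrow\omega=\top$, where $\omega$ is one such open formula and $\gamma$ is a conjunction of them. The next lemma is a slanted form of the modal deduction theorem.

\begin{lemma}\label{lem:local}
Let $\K$ be an elementary class of Boolean-based algebras closed under strong images, and let $\gamma,\omega$ be open formulas. If $\gamma=\top$ implies $\omega=\top$ throughout $\K$, then $\K$ validates $\boxdot^n\gamma\leq\omega$ for some $n$.
\end{lemma}
\begin{proof}
If $x\in\boxdot^n\gamma$ in a space, then there are clopen sets $d_0,\dots,d_n$ with
\begin{equation}\label{eq:chain}
d_0\leq\gamma,\qquad d_{j+1}\leq\boxdot d_j,\qquad x\in d_n.
\end{equation}
Indeed, choose $d_n\leq\boxdot^n\gamma$ containing $x$. Then successively choose $d_j$ between the closed set of points at distance at most $1$ from $d_{j+1}$ and the open set $\boxdot^j\gamma$.

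Suppose that no $n$ works. The conditions $d_0\leq\gamma$, $d_{j+1}\leq\boxdot d_j$ and $d_j\nleq\omega$, for $j\in\mathbb N$, are first-order by Lemma \ref{lem:transl}, and they are finitely satisfiable in $\K$. So they hold together in some member of $\K$. In its space, $Z=\bigcap_jd_j$ is closed, invariant and contained in $\gamma$. By compactness, $Z$ meets the closed set $\neg\omega$. Thus $\gamma=\top$ and $\omega\neq\top$ in the algebra of $Z$.

This is a contradiction, because restriction to a closed invariant set $Z$ is strong. To see this, let $b,c$ be clopen and $R\in\mathcal R$, with $R[b\cap Z]\subseteq c$. The closed set $R[b]\setminus c$ misses $Z$, so it lies in a clopen $d$ missing $Z$. Then $R[b]\subseteq c\cup d$, and $c\cup d$ has the same trace on $Z$ as $c$.
\end{proof}

\begin{theorem}\label{thm:decide}
Over a Boolean base, it is decidable whether a universal sentence $\theta$ is modally definable. If it is, an analytic formula defining it can be computed.
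\end{theorem}
\begin{proof}
Write $\theta$ as a conjunction of clauses $\Gamma\Rightarrow\alpha_1\text{ or }\cdots\text{ or }\alpha_k$. If $\theta$ is preserved under finite products, then for each clause it entails one of the rules $\Gamma\Rightarrow\alpha_j$. Otherwise a product of countermodels would refute the clause. Entailment between universal sentences is decidable, since a substructure with $q$ generators has at most $2^{2^q}$ elements. So we can either reject $\theta$, or rewrite it as a finite set of rules.

By Lemmas \ref{lem:pres} and \ref{lem:local}, if $\theta$ is modally definable, then for each of its rules $\gamma=\top\Rightarrow\omega=\top$ there is an $n$ such that
\begin{equation}\label{eq:entail}
\text{every model of }\theta\text{ validates }\boxdot^n\gamma\leq\omega.
\end{equation}
Conversely, if such numbers exist, then these analytic inequalities define $\theta$, since each implies its rule. It remains to decide, for a given rule, whether \eqref{eq:entail} holds for some $n$.

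Let $P$ be the finite set of truth assignments to the variables of the rule. An {\em $n$-strip} is a frame on a subset of $P\times\{0,\dots,n+1\}$ whose edges change the second coordinate, the {\em level}, by at most $1$. The first coordinate defines a valuation. (Products with paths are used in a similar way in \cite{LLT}.) Call the strip {\em bad} if its algebra satisfies $\theta$, the formula $\gamma$ holds at all points of positive level, and $\omega$ fails at some point of level $n+1$. A bad $n$-strip clearly refutes \eqref{eq:entail}.

Conversely, let $x\in\boxdot^n\gamma\setminus\omega$ in the space of a model of $\theta$, and choose sets $d_j$ as in \eqref{eq:chain}. Send each point to the pair consisting of its truth assignment and the number of sets $d_j$ containing it. The image, with the image relations, is an $n$-strip. Its algebra is a substructure of the given one, so it satisfies $\theta$. A formula $\neg s\vee t$ or $\neg s\vee[R_i]t$, with $s,t$ Boolean, holds at a point of the image iff it holds at all its preimages. Hence the strip is bad.

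An $n$-strip is coded by a fixed number of finite subsets of $\mathbb N$. For each $c\in P$, one set lists the levels $j$ at which $(c,j)$ is present. For each $i$, all $c,c'\in P$ and each $e\in\{-1,0,1\}$, one set lists the $j$ with $(c,j)R_i(c',j+e)$. A subset of the strip is coded by $|P|$ finite sets. On these codes, the Boolean operations and the $\prec_i$ are definable from the successor function. So `there is a bad $n$-strip' is effectively expressible, with $n$ free, in the weak monadic second-order theory of $(\mathbb N,+1)$. This theory is decidable \cite{Buchi}. We can therefore decide whether the statement fails for some $n$, and if so find such an $n$.
\end{proof}

\begin{example}
The rule $a\prec a\Rightarrow\neg a\prec\neg a$ is not definable by any set of inequalities. It holds on every finite directed cycle. On the cycle of length $2n+4$, let $a$ be an arc of $n+2$ points. Then $\gamma$ fails only at the last point of the arc, while $\omega$ fails at the opposite point of the cycle. So \eqref{eq:entail} fails for every $n$.
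\end{example}

\begin{proposition}\label{prop:undec}
Over a Boolean base with two subordinations, modal definability of $\forall\exists$ sentences is undecidable.
\end{proposition}
\begin{proof}
It is undecidable whether a finite set $\mathcal T$ of Wang tiles can tile $\mathbb N^2$ \cite{Berger}. By Lemma \ref{lem:transl}, a $\forall\exists$ sentence $\theta_{\mathcal T}$ expresses the following:
\begin{enumerate}[label=(\roman*)]
\item $\dia{R_1}\top$, $\dia{R_2}\top$ and $\dia{R_1}[R_2]p\leq[R_2]\dia{R_1}p$ are valid;
\item there are disjoint elements $a_t$, for $t\in\mathcal T$, with join $\top$, such that $a_t\prec_1\bigvee\{a_u\mid u\text{ fits to the right of }t\}$ and $a_t\prec_2\bigvee\{a_u\mid u\text{ fits above }t\}$;
\item $a\leq\boxdot a$ implies $a=\bot$ or $a=\top$.
\end{enumerate}
In a space satisfying (i), if $xR_1y$ and $xR_2z$, then $R_2[y]$ meets $R_1[z]$. Otherwise a clopen set separating them would refute (i). So the grid $\mathbb N^2$ maps homomorphically into any nonempty such space, and (ii) then gives a tiling. Hence, if there is no tiling, $\theta_{\mathcal T}$ is defined by $\top\leq\bot$. If there is one, $\mathcal P(\mathbb N^2)$ satisfies $\theta_{\mathcal T}$ while its square violates (iii), so $\theta_{\mathcal T}$ is not modally definable.
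\end{proof}

\section{Modal characterization of elementary classes}\label{sec:elem}
We now allow arbitrary quantifiers. For unrestricted inequalities, Birkhoff's argument gives a criterion in terms of canonical extensions. Say that $A$ is a {\em divisor} of $B$ if, for some $G\subseteq B$, there is a homomorphism into $A^\delta$ from the subalgebra of $B^\delta$ generated by $G$ which maps $G$ onto $A$. Here the modal operations are part of the signature.

\begin{proposition}\label{prop:birk}
For any $\mathsf V$, an elementary class $\K$ is modally definable iff it is closed under finite products and divisors.
\end{proposition}
\begin{proof}
Divisors preserve validity, since assignments into $A$ lift to $G$. Conversely, let $A$ validate every inequality valid in $\K$, and let $v$ map a set of variables onto $A$. For each inequality $\iota$ false under $v$, choose $B_\iota\in\K$ and an assignment $v_\iota$ into $B_\iota$ refuting $\iota$. A sentence true in a product is true in some finite subproduct \cite{FV}, so $B=\prod_\iota B_\iota$ lies in $\K$. Let $w=(v_\iota)_\iota$. The projections are strong, so by Lemma \ref{lem:pres} an inequality true under $w$ is true under every $v_\iota$, and hence under $v$. Thus $w(\varphi)\mapsto v(\varphi)$ is well defined, and makes $A$ a divisor of $B$.
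\end{proof}

For analytic inequalities there is a criterion on the dual spaces, in the manner of the Goldblatt--Thomason theorem (cf.~\cite{BRV}). {\em From here on the base is Boolean.}

\begin{definition}
A space $X$ is a {\em weak retract} of a space $Y$ if some continuous homomorphism $f:Y\to X$ restricts to a surjective bounded morphism on a subframe $Y'$ of $Y$. The subframe need not be closed or invariant.
\end{definition}

\begin{theorem}\label{thm:GT}
An elementary class $\K$ is definable by analytic formulas iff it is closed under finite products and strong images, and its class of spaces is closed under weak retracts. If $\K$ is given by one sentence, then one formula suffices.
\end{theorem}
\begin{proof}
Given $f$ and $Y'$ as in the definition, pull a clopen valuation on $X$ back to $Y$, and evaluate formulas in $Y$ and $X$. A closed formula true at any $y\in Y$ is true at $f(y)$. By induction, an analytic formula true at $y\in Y'$ is true at $f(y)$; the step for $[R]$ uses the back condition on $Y'$. With Lemma \ref{lem:pres}, this proves necessity.

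Conversely, let $A$, with space $X$, validate the analytic formulas valid in $\K$. Add constants for the elements of $A$. Consider the theory of $\K$ together with all atoms true in $A$ and all statements $\omega(\bar a)\neq\top$ true in $A$, for open $\omega$. These statements are first-order by Lemma \ref{lem:transl}.

Finitely many of the atoms amount to one condition $\gamma(\bar a)=\top$, with $\gamma$ open. If this were inconsistent in $\K$ with one of the statements $\omega(\bar a)\neq\top$, then by Lemma \ref{lem:local} some analytic inequality $\boxdot^n\gamma\leq\omega$ would be valid in $\K$. But every such inequality fails in $A$ at $\bar a$. Finitely many statements $\omega(\bar a)\neq\top$ can then be satisfied together with $\gamma(\bar a)=\top$ in a product. So the theory has a model $B\in\K$.

Let $Y$ be the space of $B$, and let $f:Y\to X$ be dual to the homomorphism $A\to B$ given by the constants. Every closed formula with parameters in $A$ that is satisfiable in $X$ is satisfiable in $Y$. For $x\in X$, let $Y_x$ be the set of points of $Y$ satisfying all such formulas true at $x$. By compactness, $Y_x\neq\varnothing$. The parameters are themselves among these formulas, so $f[Y_x]=\{x\}$. If $y\in Y_x$ and $xRx'$, then $y$ satisfies $\dia R\kappa$ for every closed $\kappa$ true at $x'$. By compactness, $R[y]$ meets $Y_{x'}$. So $f$ is a surjective bounded morphism on $Y'=\bigcup_xY_x$, and $A\in\K$.

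The last assertion follows from Lemma \ref{lem:transl} and the compactness theorem.
\end{proof}

\section{First-order characterization of modal inequalities}\label{sec:fo}
This section proves the converse of Lemma \ref{lem:transl}. A frame $X$ is a {\em retract} of $Y$ if, up to isomorphism, it is a subframe of $Y$ and some homomorphism $r:Y\to X$ is the identity on $X$. For spaces, $X$ is to be a closed subspace and $r$ continuous. For Kripke models, $r$ is to preserve the truth values of the variables. The following construction is modelled on the Alexandroff duplicate and on Fedorchuk's resolutions (cf.~\cite{Watson}).

\begin{lemma}\label{lem:resol}
Let $r:Y\to X$ be a retraction of spaces. There are spaces $Z$ and $Z'$, partitioned into closed invariant fibres, such that:
\begin{enumerate}
\item all fibres of $Z$ are copies of $Y$, and one fibre of $Z'$ is a copy of $X$;
\item the algebra $A'$ of $Z'$ is an elementary substructure of the algebra $A$ of $Z$;
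\item for each clopen $a\subseteq X$, some element of $A'$ has trace $a$ on that copy of $X$, and trace $r^{-1}[a]$ on every fibre of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the Cantor space. For $D\subseteq T$, let
\[Z_D=\{(t,x,(y_s)_{s\in D})\in T\times X\times Y^D\mid r(y_s)=x\text{ for all }s,\text{ and }y_s=x\text{ for all }s\neq t\}.\]
This is a closed subset of the product. Relate two points by $R_i$ if they have the same $t$ and are $R_i$-related in every other coordinate. Then $Z_D$ is a space. Its fibre over $t$ is a copy of $Y$, via $y_t$, if $t\in D$, and is a copy of $X$ otherwise.

Fix $t_0\in T$, and put $Z=Z_T$ and $Z'=Z_{T\setminus\{t_0\}}$. The projection $Z\to Z'$ is onto on points and on edges, so $A'$ is a substructure of $A$. Item 1 is clear, and the condition $x\in a$ defines the element needed in item 3.

Each element of $A$ is the trace of a clopen subset of the product. That subset depends on $t$ only through a finite clopen partition of $T$, and on $y_s$ only for $s$ in a finite {\em support}. The elements of $A'$ are those having a support which omits $t_0$.

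Let $\bar a$ be in $A'$ and $b\in A$, and choose supports accordingly. Take a clopen $U\ni t_0$ which lies in one block of each partition for $\bar a$, and contains no point of the supports of $\bar a,b$ other than $t_0$. Let $g$ be a homeomorphism of $T$ which moves $t_0$ and is the identity outside $U$. Then $(t,x,(y_s)_s)\mapsto(g(t),x,(y_{g^{-1}(s)})_s)$ is an automorphism of $Z$. It fixes $\bar a$ and sends $b$ into $A'$. Item 2 follows by the Tarski--Vaught test.
\end{proof}

\begin{theorem}\label{thm:analytic}
For any formula $\varphi(\bar p)$, the following are equivalent:
\begin{enumerate}
\item some first-order formula expresses $\varphi(\bar a)=\top$ in all algebras;
\item global truth of $\varphi$ is preserved under retracts of finite Kripke models;
\item global truth of $\varphi$ is preserved under retracts of all Kripke models;
\item for some analytic $\psi(\bar p)$, the conditions $\varphi(\bar a)=\top$ and $\psi(\bar a)=\top$ are equivalent in all algebras.
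\end{enumerate}
It is decidable whether they hold.
\end{theorem}
\begin{proof}
Lemma \ref{lem:transl} gives $4\Rightarrow1$. For $1\Rightarrow2$, regard the finite models $X$ and $Y$ as discrete spaces, and transfer the valuation by item 3 of Lemma \ref{lem:resol}. If $\varphi$ is globally true in $Y$, then its value is $\top$ in $A$, and hence in $A'$. So it is globally true in $X$.

$2\Rightarrow3$. Let $r:Y\to X$ be a counterexample to 3. Let $\tau(y)$ be the set of subformulas of $\varphi$ true at $y$ in $Y$, and $\mu(x)$ the set of those true at $x$ in $X$. Put $f(x)=(\tau(x),\mu(x))$ and $g(y)=(\tau(y),f(r(y)))$. With the image relations and valuations, $f[X]$ and $g[Y]$ are filtrations, so $f$ and $g$ preserve the truth values of the subformulas of $\varphi$. The maps $g(y)\mapsto f(r(y))$ and $f(x)\mapsto g(x)$ are well-defined homomorphisms, and they make $f[X]$ a retract of $g[Y]$. This is a counterexample with at most $8^k$ points, where $k$ is the number of subformulas. The bound also gives decidability.

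$3\Rightarrow4$. We adapt the sandwich method of classical preservation theory (cf.~\cite{CK}). All formulas are in the variables $\bar p$. Let $\Gamma$ be the set of analytic formulas globally true in every Kripke model in which $\varphi$ is globally true. It suffices to show that $\varphi$ holds at each point $x_0$ of each $\omega$-saturated model $\mathfrak M$ in which $\Gamma$ is globally true. By the compactness theorem, $\varphi$ is then globally equivalent to a finite conjunction of members of $\Gamma$, on all Kripke models and so on all spaces.

Write $y\to_1x$ if every closed formula true at $y$ is true at $x$, and $y\to_2x$ if the same holds for analytic formulas. The analytic formulas false at $x_0$ are closed under disjunction, and none is in $\Gamma$. So there is an $\omega$-saturated model $\mathfrak N$ in which $\varphi$ is globally true, with a point $y_0\to_2x_0$. For $y\in\mathfrak N$, $x\in\mathfrak M$ and $R\in\mathcal R$, saturation gives:
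\begin{enumerate}[label=(\alph*)]
\item if $y\to_1x$ and $yRy'$, then $y'\to_1x'$ for some $x'\in R[x]$;
\item if $y\to_2x$ and $xRx'$, then $y'\to_2x'$ for some $y'\in R[y]$.
\end{enumerate}
Indeed, in (a), $\dia R\kappa$ holds at $x$ for each closed $\kappa$ true at $y'$. In (b), $[R]\alpha$ fails at $y$ for each analytic $\alpha$ false at $x'$.

Let $X$ be the tree of finite $\mathcal R$-paths from $x_0$ in $\mathfrak M$, in which a path is $R$-related to each of its extensions by an $R$-step. The endpoint map $\pi:X\to\mathfrak M$ is a bounded morphism, along which we pull back the valuation. By (b) and recursion on paths, there is a homomorphism $g:X\to\mathfrak N$ with $g(t)\to_2\pi(t)$ for all $t$. Let
\[Y=\{(t,y)\in X\times\mathfrak N\mid y\to_1\pi(t)\},\]
with coordinatewise relations. The two coordinates satisfy the same literals, which defines a valuation on $Y$. By (a), the projection $Y\to\mathfrak N$ is a bounded morphism, so $\varphi$ is globally true in $Y$. The projection $Y\to X$ has the section $t\mapsto(t,g(t))$, so $X$ is a retract of $Y$. By 3, $\varphi$ holds at the root of $X$, and hence at $x_0$.
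\end{proof}

\section{Applications}\label{sec:app}
We turn to validity. Retracts give a necessary condition for having a first-order correspondent. We show that it is sufficient for tabular axioms, but not in general.

\subsection{Axioms without first-order correspondents}
\begin{corollary}\label{cor:test}
If $\varphi$ has a first-order correspondent, then its validity is preserved under retracts of spaces and of frames. The converse holds if $\varphi$ has no variables.
\end{corollary}
\begin{proof}
In Lemma \ref{lem:resol}, if $Y$ validates $\varphi$, then so does $Z$, hence $Z'$, and hence $X$. If a frame $X$ is a retract of a frame $Y$, then the space of $\mathcal P(X)$ is a retract of that of $\mathcal P(Y)$. The converse follows from Theorem \ref{thm:analytic}.
\end{proof}

\begin{example}
Let $X$ be a two-point frame with the universal relation. It refutes $\blacksquare\Diamond p\leq p$. Attach an infinite outgoing path to each point of $X$. The resulting frame retracts onto $X$. It validates the inequality, since each point is the only predecessor of one of its successors. So this Sahlqvist inequality has no first-order correspondent on subordination algebras. Neither has the McKinsey axiom $[R]\dia Rp\leq\dia R[R]p$: add to $X$ a final reflexive point seen by both points.
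\end{example}

The next result is an analogue of Chagrova's theorem for Kripke frames (cf.~\cite{CC}).

\begin{proposition}\label{prop:undec2}
It is undecidable whether a formula, in any finite number of relations, has a first-order correspondent.
\end{proposition}
\begin{proof}
In the proof of Proposition \ref{prop:undec}, replace each $a_t$ by $\dia{Q_t}\top$, for new relations $Q_t$. Let $\varphi$ be the conjunction of (i), the formulas stating the partition and matching conditions of (ii), and $[R_3]\bot\vee\dia{R_3}[R_3]\bot$. If there is no tiling, then $\varphi$ corresponds to $\bot=\top$. Otherwise take two copies $\mathbb N^2\times\{0,1\}$ of a tiled grid, with a $Q_t$-loop wherever $t$ is placed, and with $R_3$-edges from $(z,0)$ to $(z,0)$ and $(z,1)$. This frame validates $\varphi$, and its retract $\mathbb N^2\times\{0\}$ does not.
\end{proof}

\subsection{Tabular axioms}
Call $\varphi$ {\em tabular} if, for some $n\geq1$, the components of all spaces validating $\varphi$ have at most $n$ points. This bound is defined by the open formula
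\[\beta_n=\bigvee_{j=0}^n\boxdot^n\Big(\neg p_j\vee\bigvee_{i\neq j}p_i\Big).\]
Indeed, $\beta_n$ is refutable iff some ball of radius $n$ has $n+1$ distinct points, which happens iff some component has more than $n$ points.

\begin{theorem}\label{thm:tab}
A tabular formula $\varphi$ has a first-order correspondent iff its finite frames are closed under retracts.
\end{theorem}
\begin{proof}
Necessity is part of Corollary \ref{cor:test}. For sufficiency, let $n$ be the bound. By Lemma \ref{lem:transl}, we may restrict attention to spaces validating $\beta_n$. Such a space validates $\varphi$ iff each of its components does. Moreover, $\boxdot^nU$ is the union of the components contained in $U$, and $U^*=\neg\boxdot^n\neg U$ is the union of those meeting $U$.

Since the relations are closed, finitely many disjoint closed sets have arbitrarily small disjoint clopen neighbourhoods such that an $R$-edge joins two neighbourhoods (possibly equal) only if one joins the corresponding sets. In particular, each component is a retract of arbitrarily small clopen neighbourhoods.

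Let $G$ be a connected frame with at most $n$ points. Up to isomorphism, there are finitely many homomorphisms into $G$ from connected finite frames validating $\varphi$. Let $q:\widehat G\to G$ be their disjoint union. Given a continuous homomorphism $f:a\to G$ on a clopen set $a$, call a clopen $u\subseteq a$ {\em good} if $f|_u=q\circ f'$ for some continuous homomorphism $f':u\to\widehat G$. Consider the condition
\begin{quote}
$(*_G)$\quad for all such $a,f$ and every clopen $b\leq\boxdot^na$, there are good $a_1,\dots,a_n$ with $b\leq\boxdot^na_1\vee\dots\vee\boxdot^na_n$.
\end{quote}
It is first-order, since a continuous map to a finite frame is a tuple of clopen sets. We show that $\varphi$ is valid iff all the finitely many conditions $(*_G)$ hold.

Assume that they hold, and let $G$ be a component. Choose a retraction $f:a\to G$ of a clopen neighbourhood, and a clopen $b$ with $G\subseteq b\leq\boxdot^na$. Then $G$ lies in a good set, so the identity of $G$ factors through $\widehat G$, and hence through one summand. Thus $G$ is a retract of a finite frame for $\varphi$, and validates $\varphi$.

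Conversely, assume that $\varphi$ is valid, and take $a,f,b$. Every component $C\subseteq a$ has a good neighbourhood: on a small enough one, $f$ is the retraction onto $C$ followed by $f|_C$. So the compact set $b^*$ is covered by disjoint clopen sets $c_1,\dots,c_K$ such that each $c_k^*$ lies in a good set. For $z\in b^*$, let $I(z)=\{k\mid z\in c_k^*\}$. Then $1\leq|I(z)|\leq n$.

We now remove one layer at a time, as in the colouring of covers in dimension theory. Let $Z_n=b^*$. Suppose that $j\geq1$, and that $Z_j\subseteq b^*$ is closed and invariant, with $|I|\leq j$ on $Z_j$. The sets $Z_j\cap\bigcap_{k\in J}c_k^*$, for $|J|=j$, are closed, invariant and pairwise disjoint, and each lies in a good set. They therefore have disjoint good neighbourhoods with no edges between different ones. The union $a_j$ of these neighbourhoods is good. The set $Z_{j-1}=Z_j\setminus\boxdot^na_j$ is closed and invariant, and $|I|\leq j-1$ on it. Finally $Z_0=\varnothing$, which proves $(*_G)$.
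\end{proof}

\begin{corollary}\label{cor:counter}
Already with one subordination, some formula has a first-order correspondent but does not define the same class as any set of analytic formulas.
\end{corollary}
\begin{proof}
Let $F$ be the frame on $\{0,1,2,3\}$ with edges $0\to1\to2\to0$, $0\to3$ and $1\to3$. Its points are defined by
\[\chi_3=[R]\bot,\qquad\chi_2=\neg\chi_3\wedge[R]\neg\chi_3,\qquad\chi_1=\dia R\chi_2,\qquad\chi_0=\dia R\chi_1.\]
We form a frame formula $\varphi_F$ in the style of Jankov and Fine. Its conjuncts are $\beta_4$, the statement that exactly one $\chi_u$ holds, and, for $u,w\in F$ and $Q\in\{R,R^{-1}\}$, the formula $\chi_u\to\dia Q\chi_w$ if $uQw$ and $\chi_u\to\neg\dia Q\chi_w$ otherwise. In a space validating $\varphi_F$, the $\chi_u$ define a bounded morphism from each component onto $F$. By $\beta_4$, it is an isomorphism. So a space validates $\varphi_F$ iff all its components are copies of $F$.

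An endomorphism of $F$ rotates the $3$-cycle. Of the edges of that cycle, only $0\to1$ has endpoints with a common successor, and that successor is $3$. So the endomorphism is the identity. Hence a retract of a disjoint union of copies of $F$ is again such a union. By Theorem \ref{thm:tab}, $\varphi_F$ has a first-order correspondent.

On the other hand, the map from $F$ to a single reflexive point is a bounded morphism on the $3$-cycle. So this point is a weak retract of $F$, and it refutes $\varphi_F$. Theorem \ref{thm:GT} completes the proof.
\end{proof}

In particular, the Kracht formulas of \cite{CIC}, which correspond to clopen-analytic axioms, do not exhaust the modally definable first-order conditions, even up to equivalence.

\subsection{Retracts do not suffice in general}
\begin{proposition}\label{prop:arrow}
With four subordinations, some formula is preserved under retracts of spaces but has no first-order correspondent.
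\end{proposition}
\begin{proof}
Call the relations $L,N,M,Q$. Put $\mathsf Ep=\dia Lp\vee\dia{L^{-1}}p$, $\mathsf{min}=\dia M\top$ and $\mathsf{max}=\dia{M^{-1}}\top$. Let $\varphi$ be the conjunction of the following:
\begin{enumerate}[label=(A\arabic*)]
\item $p\vee\dia L\dia Lp\leq\dia Lp$ and $\mathsf Ep\leq\boxdot\mathsf Ep$;
\item $\mathsf E\,\mathsf{min}\wedge\mathsf E\,\mathsf{max}$,\quad $\mathsf{min}\wedge\dia{L^{-1}}p\leq p$,\quad $\mathsf{max}\wedge\dia Lp\leq p$;
\item $\dia Lp\leq p\vee[N]\dia Lp$;
\item $p\leq\dia L\big(p\wedge(\mathsf{max}\vee\dia N[L]\neg p)\big)$;
\item $\dia N[Q]\bot\vee\dia{N^{-1}}[Q]\bot$.
\end{enumerate}
Let $Y$ validate $\varphi$, and write $\sqsubseteq$ for $L$. By Esakia's lemma, (A1)--(A3) remain true when $p$ is a singleton. So each component is closed and linearly preordered by $\sqsubseteq$. It has a unique least point and a unique greatest point, defined by $\mathsf{min}$ and $\mathsf{max}$. Moreover,
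\begin{equation}\label{eq:next}
uNw\text{ and }u\sqsubseteq z\quad\text{imply}\quad z=u\text{ or }w\sqsubseteq z.
\end{equation}

Let $r:Y\to X$ be a retraction. We show that $X$ is invariant, so that it validates $\varphi$. A component meeting $X$ is mapped into itself and validates $\varphi$, so we may assume that $Y$ is a single component. Then $r$ fixes both endpoints, because it preserves $M$.

Let $p$ be a nonempty clopen set. By (A4), $p$ contains a point $x$ which either is greatest, and so lies in $X$, or has an $N$-successor $y\not\sqsubseteq x$. In the second case, \eqref{eq:next} shows that $d=\{z\mid z\sqsubseteq x\}$ is the complement of $\{z\mid y\sqsubseteq z\}$. So $d$ is clopen, and contains the least point but not the greatest. The same is true of $r^{-1}[d]$. By (A4), there are $uNw$ with $r(u)\in d$ and $r(w)\notin d$. Applying \eqref{eq:next} to $r(u)Nr(w)$ and $r(u)\sqsubseteq x$ gives $x=r(u)\in X$. Hence the closed set $X$ is dense, and $X=Y$.

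Now let $Y=[0,1]\times\{0,1,2\}$, with the lexicographic order $L$ and its order topology. This is a Stone space. Let $xNy$ if $y$ is $x$ or the immediate successor of $x$. Let $M$ relate just the least point to the greatest, and let $Q$ be the identity on $[0,1]\times\{0,2\}$. These relations are closed, and $Y$ validates $\varphi$. For (A4), the greatest element of a nonempty clopen set is greatest in $Y$ or has an immediate successor. For (A5), $[Q]\bot$ defines the points $(t,1)$.

Take a countable elementary substructure of the algebra of $Y$ containing the sets $\{z\mid z\sqsubseteq(t,1)\}$ for rational $t$. Its space is a quotient of $Y$ in which different fibres $\{t\}\times\{0,1,2\}$ remain disjoint. A clopen set is a finite union of intervals, so it splits only finitely many fibres. Hence some fibre collapses to a point. That point has a $Q$-loop, and is its own only $N$-successor and $N$-predecessor. It refutes (A5), so validity of $\varphi$ is not a first-order property.
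\end{proof}

\section{Conclusions}\label{sec:concl}
\paragraph{Contributions} The characterizations of \cite{OPA,CIC} have been complemented by exact criteria. The modally definable sets of closure rules are those equivalent to stratified ones. Over a Boolean base, the finite such sets can be recognized effectively, and analytic axioms suffice to define them. Analytic formulas also account for all first-order correspondence that holds assignment by assignment. For validity they do not, and closure under weak retracts is exactly what a modally definable elementary class needs in order to have analytic axioms.

\paragraph{Open problems} We do not have a structural description of all the formulas whose validity is first-order. Preservation under retracts settles the variable-free and the tabular cases. Proposition \ref{prop:arrow} shows that it is not the general answer, and Proposition \ref{prop:undec2} that no decidable criterion works for all signatures. Also, among our characterizations, only Theorem \ref{thm:rules} and Proposition \ref{prop:birk} are proved for non-classical bases. We do not know whether Theorem \ref{thm:decide} holds over distributive lattices or over Heyting algebras.

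\end{document}
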